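\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}

\begin{center}{\Large\bf
Equilibrium states of the free anyon gas and Borel summability of its low-density expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $X=\R^2$ and let $\chi$ be a positive definite class function on the braid groups which is multiplicative under juxtaposition of braids. Such functions describe abelian anyons with any exchange phase $q$, as well as the non-abelian anyons of any unitary braided fusion category. We prove that, below a universal value of the activity, the Gibbs states of the free gas with statistics $\chi$ have a thermodynamic limit on the current algebra. The limiting state is Euclidean invariant and exponentially clustering, it satisfies the KMS condition, and its particle density is a simple point process on $X$. The pressure is smooth, and the virial series is its asymptotic expansion. For abelian anyons, the pressure is real analytic at low density for every $q$. For every unitary braided fusion category, in particular for Fibonacci and Ising anyons and for $q$ a root of unity, the activity expansion is Borel summable and its Borel sum is the pressure.
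}

\section{Preliminaries and introduction}

Our purpose is to construct the infinite free anyon gas at positive temperature and low density, and to find out in which sense the virial expansion gives its pressure. We first describe the gas in a bounded region.

\subsection{Braid statistics and the free Hamiltonian}

Let $X:=\R^2$, and let $\Gamma_N(U)$ be the space of $N$-point subsets of $U\subset X$, with the measure $dx=dx_1\dotsm dx_N/N!$. The fundamental group of $\Gamma_N(X)$ is the braid group $B_N$. Ordering the points of almost every configuration by their first coordinates, we assign to a path $\omega$ in $\Gamma_N(X)$ its braid $b(\omega)\in B_N$. We write $\omega\subset U$ if all particles stay in $U$.

A {\it statistics} is a sequence of positive definite class functions $\chi:B_N\to\mathbb C$, equal to $1$ at the identity, such that
\begin{equation}\label{mult}
\chi(b\otimes b')=\chi(b)\chi(b').
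\end{equation}
Here $b\otimes b'$ is the juxtaposition of two braids. Note that $|\chi|\le1$. For a closed path, $\chi(\omega):=\chi(b(\omega))$ depends only on the free homotopy class. The basic examples are the following.
\begin{itemize}
\item[(E1)] {\it Abelian statistics:} $\chi$ is the homomorphism which maps each elementary exchange to $q$, where $|q|=1$.
\item[(E2)] {\it Rational statistics:} $V\ne0$ is an object of a unitary braided fusion category, and $\chi(b)$ is the normalized categorical trace of $b$ acting on $V^{\otimes N}$. This includes Fibonacci, Ising and $SU(2)_k$ anyons, and also (E1) with $q$ a root of unity.
\item[(E3)] $\chi$ is the normalized trace of the representation on $(\mathbb C^d)^{\otimes N}$ given by a unitary solution of the Yang--Baxter equation, as in \cite{DKLP}.
\end{itemize}

The GNS representation of $\chi$ acts on a Hilbert space $\mathscr K_N$ and generates a von Neumann algebra $\mathscr M_N$ with trace $\chi$. Let $W^\beta_{x,y}$ be the unnormalized measure of Brownian paths in $\Gamma_N(X)$, with generator $\frac12\Delta$, which go from $x$ to $y$ in time $\beta$. For a bounded open set $\Lambda\subset X$, the free Hamiltonian $H_\Lambda$ in $\bigoplus_NL^2(\Gamma_N(\Lambda))\otimes\mathscr K_N$ is defined by the kernels
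\begin{equation}\label{FK}
e^{-\beta H_\Lambda}(x,y):=\int_{\omega\subset\Lambda}b(\omega)\,W^\beta_{x,y}(d\omega)\in\mathscr M_N.
\end{equation}
This is the Feynman--Kac formula for the usual (Friedrichs) kinetic energy of ideal anyons with Dirichlet boundary conditions, cf.\ \cite{Lun}. Let $\Tr$ be the tensor product of the operator trace with $\chi$, summed over $N$. The partition function at activity $z\in[0,1)$ is
$$Z(\Lambda):=\Tr\big(z^Ne^{-\beta H_\Lambda}\big).$$
It is a power series in $z$ with nonnegative coefficients and constant term $1$. The (quantum) dimension of a particle has been absorbed in $z$. By scaling, $Z(\Lambda)$ depends on $\beta$ and $\Lambda$ only through $\beta^{-1/2}\Lambda$. We therefore state all theorems for $\beta=1$.

\subsection{The free Bose, Fermi and anyon gases}

The infinite free Bose and Fermi gases are given by the quasi-free states of Araki and Woods \cite{AWoods} and Araki and Wyss \cite{AWyss}. Their particle densities are permanental and determinantal point processes. Lytvynov \cite{Lyt} constructed gauge-invariant quasi-free states on the algebra of the anyon commutation relations, and Lytvynov and Othman \cite{LO} treated multicomponent relations. The covariance operator in \cite{Lyt} commutes with all functions of the first coordinate. This excludes nonconstant functions of the Laplacian, hence the thermal covariances. The particle density in \cite{Lyt} is defined by a renormalization.

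The thermodynamics of free anyons has mostly been studied through formal expansions. With $\Lambda_L:=(0,L)^2$, the {\it pressure} and the {\it cluster coefficients} are
\begin{equation}\label{pb}
p(z):=\lim_{L\to\infty}\frac{\log Z(\Lambda_L)}{L^2},\qquad
b_n:=\lim_{L\to\infty}\frac1{n!}\frac{d^n}{dz^n}\Big|_{z=0}\frac{\log Z(\Lambda_L)}{L^2}.
\end{equation}
The virial series is obtained by rewriting $\sum b_nz^n$ in powers of the density $\rho(z):=zp'(z)$. Arovas, Schrieffer, Wilczek and Zee \cite{ASWZ} found its second coefficient in 1985. Kristoffersen, Mashkevich, Myrheim and Olaussen \cite{KMMO} used windings of Brownian paths to show that all coefficients are finite in the abelian case. For the second coefficient of non-abelian anyons see \cite{MTM}, and for a recent approximate theory see \cite{NMG}. Rigorous work on the ideal gas has concentrated on the ground state energy, see \cite{LS} and the review \cite{Lun}.

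For bosons and fermions with short-range forces, Ginibre \cite{Gin} related such series to the gas by a cluster expansion in Brownian cycles. For anyons, a cycle interacts with every particle that it encloses. The usual convergence criterion then calls for an exponential moment of the enclosed area, and this moment is infinite for long cycles. We know of no published construction of the infinite-volume thermal state for $q\ne\pm1$, and of no published proof that the virial series describes the pressure.

\subsection{An outline of the results}

As observables we take the densities and currents of Goldin, Menikoff and Sharp \cite{GMS}. They form the same algebra for all statistics. In Section~\ref{S2} we write their expectations as path integrals and prove the inequality on which the paper rests (Lemma~\ref{dom}): surrounding a region by an arbitrary braid cannot increase the modulus of its partition function. In Section~\ref{S3} we use this to write the anyon gas as a polymer model whose weights are dominated by those of the Bose gas.

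In Section~\ref{S4} we construct the equilibrium state, its point process and its dynamics (Theorem~\ref{state}). In Section~\ref{S5} we show that the pressure is smooth and has the asymptotic expansion $\sum b_nz^n$ (Theorem~\ref{smooth}). Both results hold for every statistics, in a range of $z$ which does not depend on $\chi$.

In Section~\ref{S6} we prove that, for every rational statistics and small $z>0$,
$$p(z)=\frac1z\int_0^\infty e^{-u/z}\mathcal B(u)\,du,$$
where $\mathcal B$ is the analytic continuation of $\sum b_nu^n/n!$ (Theorem~\ref{borel}). Thus the virial coefficients determine the equation of state. For abelian anyons we prove that $p$ is real analytic at low density, whatever the value of $q$ (Theorem~\ref{anal}). The idea in both proofs is to make $\beta$ complex. The polymer expansion converges when the density, which is roughly $z/2\pi\beta$, is positive or nearly so. By scaling, $\beta$ times the pressure depends on $z$ alone. Rotating $z$ and $\beta$ together therefore continues $p$ analytically.

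We do not claim that $\sum b_nz^n$ converges, and we leave its Borel summability open when $q$ is not a root of unity.

Several tools are borrowed. Dividing a contour weight by the partition function of the interior is the device of Pirogov--Sinai theory, and Lemma~\ref{upper} adapts the argument of Zahradn\'\i k \cite{Zah} and Borgs and Imbrie \cite{BI}. Complex neighbourhoods that shrink with the size of a contour go back to Isakov \cite{Isa}. The passage to complex time follows the heat kernel method of \cite[Section~3.4]{Dav}. Dynamics is recovered from Green functions as in \cite[Section~6.3]{BR}.

\section{The current algebra and its path integrals}\label{S2}

\subsection{Local observables and Gibbs states}

An {\it elementary observable} localized in a disc $D$ is a pair $a=(F,\phi)$. Here $\phi$ is a diffeomorphism of $X$ with compact support in $D$, and $F$ is a bounded Borel function of a configuration $x$ which depends only on $x\cap D$. The {\it current algebra} $\mathbf A$ consists of the finite sums of such pairs. They are linear in $F$, and
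$$(F,\phi)(F',\phi')=(F\cdot(F'\circ\phi),\,\phi'\circ\phi),\qquad (F,\phi)^*=(\bar F\circ\phi^{-1},\,\phi^{-1}).$$
The exponentiated densities are the pairs with $F(x)=\exp(i\sum_{u\in x}f(u))$ and $\phi=\mathrm{id}$. The exponentiated currents are the pairs $(1,\phi)$.

The group of diffeomorphisms with compact support in a disc is contractible \cite{Smale}. Hence there is an isotopy in $D$ from the identity to $\phi$, unique up to homotopy. Let $b_\phi(x)$ be the braid traced by $x$ under it. For $\Lambda\supset D$ we set
\begin{equation}\label{act}
(a\psi)(x):=F(x)\prod_{u\in x}\big(\det \nabla\phi(u)\big)^{1/2}\,b_\phi(x)\,\psi(\phi(x)).
\end{equation}
This is $F$ times a unitary operator. The Gibbs state at $\beta=1$ and the time evolution are
$$\tau_\Lambda(a):=Z(\Lambda)^{-1}\Tr\big(z^Ne^{-H_\Lambda}a\big),\qquad \alpha^\Lambda_t(a):=e^{itH_\Lambda}ae^{-itH_\Lambda}.$$

Fix one or two discs in $\Lambda$ and observables $a_j=(F_j,\phi_j)$, $1\le j\le k$, each localized in one of these discs. Assume that $|F_j|\le1$. For $s_j\ge0$ with $\sum s_j=1$, let
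$$Z^\ba(\Lambda):=\Tr\big(z^Na_1e^{-s_1H_\Lambda}\dotsm a_ke^{-s_kH_\Lambda}\big).$$
A {\it leg} is a path in $X$ which is moved by the isotopy of $\phi_1$, follows Brownian motion for time $s_1$, is moved by the isotopy of $\phi_2$, and so on. Let $J$ be the product of the $k$ Jacobians at the points where the moves begin. Let $L_{u,u'}\,du'$ be $J^{1/2}$ times the law of a leg started at $u$, decomposed according to its end point $u'$. Put
$$\nu^\ba:=\sum_{n\ge1}\frac{z^n}n\int_{X^n} L_{u_1,u_2}\otimes\dots\otimes L_{u_n,u_1}\,du_1\dotsm du_n,\qquad \mu^\ba:=\sum_{m\ge0}\frac1{m!}(\nu^\ba)^{\otimes m}.$$
Thus $\nu^\ba$ is a measure on cycles of legs. Taking unions, we regard $\mu^\ba$ as a measure on closed paths of configurations. By \eqref{FK}, \eqref{act} and the cycle decomposition of permutations,
$$Z^\ba(\Lambda)=\int_{\omega\subset\Lambda}F(\omega)\chi(\omega)\,\mu^\ba(d\omega),$$
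where $F(\omega)$ is the product of the $F_j$, each evaluated just before the $j$th move.

If there are no observables, legs are Brownian paths of duration $\beta$ and we drop the index $\ba$. Then
\begin{equation}\label{bose}
Z(\Lambda)=\int_{\omega\subset\Lambda}\chi\,d\mu\le\mu\{\omega\subset\Lambda\}\le\exp\Big(\frac{|\Lambda|}{2\pi\beta}\sum_{n\ge1}\frac{z^n}{n^2}\Big).
\end{equation}
The restriction of $\mu$ or $\mu^\ba$ to paths in a union of disjoint open sets is the product of its restrictions to these sets.

\subsection{Factorization and domination}

\begin{lemma}\label{fact}
Let $U_1,\dots,U_m$ be disjoint open sets with simply connected components, and let $\omega_j\subset U_j$ be closed paths. Let $x$ be a finite set outside all $U_j$, regarded as a constant path. Then $\chi(x\cup\omega_1\cup\dots\cup\omega_m)=\prod_j\chi(\omega_j)$.
\end{lemma}

\begin{proof}
We may assume that each $U_j$ is connected. By the Riemann mapping theorem, $\omega_j$ lies in a smoothly embedded closed disc in $U_j$. Enclose the points of $x$ in small discs. An isotopy of the plane carries all these disjoint discs to a row of round discs. Now use \eqref{mult}.
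\end{proof}

\begin{lemma}\label{dom}
Let $U$ be a bounded open set with simply connected components, let $\Lambda\subset U$ be open, and let $\xi\subset X\setminus U$ be a closed path. Then, for each $n$,
\begin{equation}\label{domeq}
\Big|\int\chi(\xi\cup\omega)\,\mu(d\omega)\Big|\le\int\chi(\omega)\,\mu(d\omega),
\end{equation}
where both integrals are over closed paths in $\Gamma_n(\Lambda)$. For $\beta=1$ and discs contained in $\Lambda$, the inequality remains true if $\mu$ is replaced by $F\mu^\ba$ on the left.
\end{lemma}

\begin{proof}
Let $\xi$ have $l$ particles. It suffices to treat the paths in one component $\Sigma$ of $\Gamma_n(U)$. Fix $x_0\in\Sigma$, and choose measurably a path in $\Sigma$ from $x_0$ to each $x\in\Sigma$. These paths close up every path $\omega$ in $\Sigma$ to a loop at $x_0$. Adding the constant path $\xi(0)$ to this loop gives an element $g(\omega)\in B_{l+n}$. The map $g$ turns concatenation into multiplication and time reversal into inversion.

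Let $g_0\in B_{l+n}$ be the class of $\xi\cup x_0$. The union map $\Gamma_l(X\setminus U)\times\Sigma\to\Gamma_{l+n}(X)$ is continuous. In a product space, one may run through the two coordinates of a loop one after the other. Hence, for closed $\omega$,
$$\chi(\xi\cup\omega)=\chi\big(g_0\,g(\omega)\big).$$
Replace $b$ by $g$ in \eqref{FK} and \eqref{act}. We obtain a self-adjoint semigroup $T_s$ and contractions $\tilde a_j$ in the algebra $B\big(L^2(\Sigma\cap\Gamma_n(\Lambda))\big)\,\bar\otimes\,\mathscr M_{l+n}$. The integral on the left of \eqref{domeq} is $z^n\Tr(g_0T_\beta)$. With observables, it is $z^n\Tr(g_0\tilde a_1T_{s_1}\dotsm\tilde a_kT_{s_k})$. Since $T_s\ge0$ and $g_0$ is unitary, H\"older's inequality for the trace bounds its modulus by
$$z^n\Tr T_\beta=\int\chi(\xi(0)\cup\omega)\,\mu(d\omega).$$
By Lemma~\ref{fact}, $\chi(\xi(0)\cup\omega)=\chi(\omega)$.
\end{proof}

\subsection{An estimate for the Bose gas}

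For $v\in\Z^2$, let $S_v:=v+[0,1]^2$. The {\it support} $[\omega]$ of a path is the set of all $v$ such that some particle visits $S_v$. Connectedness in $\Z^2$ always refers to nearest neighbours. The support of a cycle is connected. The {\it box} of a disc $D$ is the connected set $\{v\mid\operatorname{dist}(S_v,D)\le3\}$. Let $K$ be the union of the boxes of our one or two discs. For a finite nonempty $\gamma\subset\Z^2$, put
$$m(\gamma):=\mu\{[\omega]=\gamma\},\qquad m^\ba(\gamma):=\mu^\ba\{[\omega]\cup(K\cap\gamma)=\gamma\}.$$
We write $C_\ba$ for constants that may depend on $k$, on the radii of the discs and on upper and lower bounds for the Jacobians. They do not depend on $z$, on the $s_j$ or on the positions of the discs.

\begin{lemma}\label{mass}
For each $\kappa>0$, the following holds for all sufficiently small $\eps>0$. If $0\le z\le\eps$ and $\beta\in[\frac12,1]$, then $m(\gamma)\le(z/\eps)e^{-\kappa|\gamma|}$. Moreover, $m^\ba(\gamma)\le C_\ba e^{-\kappa|\gamma|}$, with an additional factor $z/\eps$ if $\gamma\not\subset K$. The restriction on $\eps$ does not depend on the observables.
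\end{lemma}

\begin{proof}
For a Brownian path $w$ of duration at most $1$, let $n(w)$ be the least number of consecutive pieces of diameter at most $1$ into which it can be cut. If $\sigma$ is the exit time from a disc of radius $\frac12$, then $\mathbb P(n(w)>j)\le e^r(\mathbb Ee^{-r\sigma})^j$ for every $r>0$. So $n(w)$ has all exponential moments.

For a leg $\lambda$, let $S:=|[\lambda]\setminus K|$, and let $w$ be the Brownian motion that drives it. If $\lambda$ visits a square outside $K$ during one piece of $w$, it does not reach the discs during that piece. Hence $S\le9n(w)$. Let $G_r(u,u'):=\int e^{rS}dL_{u,u'}$. A change of variables gives $\int\mathbb E_u\big(J\,|f(u')|^2\big)\,du=\|f\|_2^2$, where $u'$ is the end of the leg. By the Cauchy--Schwarz inequality,
$$\|G_r\|_{L^2\to L^2}\le C_r:=\big(\mathbb Ee^{18rn(w)}\big)^{1/2}.$$
This bound does not depend on the observables.

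We also have $G_r(u,u')\le C_\ba$. Indeed, a Brownian bridge from $u$ to $u'$ is a Brownian path $w$ plus a linear function, and it meets at most $C(n(w)+|u-u'|)$ squares. So the weighted kernel of a Brownian stretch of duration $s$ is at most a constant times the heat kernel at time $2s$. These kernels and the moves are bounded on $L^1$ and on $L^\infty$, and one of the $s_j$ is at least $1/k$. This gives the bound.

If a leg from $u$ to $u'$ meets $S_v$, then $|u-v|+|u'-v|\le4S+4|K|$. By the bound for $G_{r+4}$, such legs contribute at most $C_\ba e^{-|u-v|-|u'-v|}$ to $G_r(u,u')$. In a cycle of $n$ legs, the choice of a leg that meets $S_v$ cancels the factor $1/n$. Therefore, for $z\le1/(2C_r)$,
$$\int_{v\in[\omega]}e^{r|[\omega]\setminus K|}\,\nu^\ba(d\omega)\le C_\ba\sum_{n\ge1}z^nC_r^{n-1}\le2C_\ba z.$$
Without observables, $K$ is empty and the bound is $C'z$, where $C'$ depends only on $r$. Take $r=\kappa+1$ and $\eps\le\min\{1/(2C_r),1/C'\}$. Then
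$$e^{r|\gamma|}m(\gamma)\le e^{(z/\eps)|\gamma|}-1\le(z/\eps)e^{|\gamma|}.$$
Cycles whose support avoids $K$ are not affected by the moves. In the same way we thus get $e^{r|\gamma|}m^\ba(\gamma)\le e^{(r+2C_\ba)|K|+|\gamma|}$. Finally, if $\gamma\not\subset K$, then $m^\ba(\gamma)$ is a power series in $z$ with nonnegative coefficients and no constant term. This gives the factor $z/\eps$.
\end{proof}

\section{The anyon gas as a polymer model}\label{S3}

A {\it polymer} is a finite, nonempty, connected set $\gamma\subset\Z^2$. Two polymers are {\it compatible} if their union is not connected. The {\it holes} of $\gamma$ are the finite components $h$ of $\Z^2\setminus\gamma$, and $\hat\gamma$ is the union of $\gamma$ and its holes. For $A\subset\Z^2$, let $A^+$ be $A$ together with its neighbours, and let $\partial A$ be the set of edges with exactly one end in $A$. We set $h^\circ:=h\setminus\gamma^+$ and $\inn\gamma:=\bigcup_hh^\circ$. Let $d(\gamma)$ be the least $d$ such that $\gamma$ fits in a square of $d\times d$ sites. Then
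\begin{equation}\label{geom}
|\gamma^+|\le5|\gamma|,\quad |\partial\inn\gamma|=\sum_h|\partial h^\circ|\le20|\gamma|,\quad |\inn\gamma|\le d(\gamma)^2\le d(\gamma)|\gamma|.
\end{equation}
Polymers in $\inn\gamma$ have a smaller value of $d$. A finite set is {\it full} if its complement is connected. The sets $\hat\gamma$, $h$, $h^\circ$ and $\inn\gamma$ are full.

Given weights $w(\gamma)$ and a finite set $A$, let $\Xi(A)$ be the sum of $\prod w(\gamma)$ over all families of pairwise compatible polymers with $\hat\gamma\subset A$. We call such a family {\it external} if the sets $\hat\gamma$ are disjoint. In a compatible family, the members that lie in no hole of another member form an external family $\mathcal G$. Each remaining member lies in $\inn\gamma$ for exactly one $\gamma\in\mathcal G$. Hence
\begin{equation}\label{ext}
\Xi(A)=\sum_{\mathcal G\text{ external in }A}\ \prod_{\gamma\in\mathcal G}w(\gamma)\,\Xi(\inn\gamma).
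\end{equation}

A {\it cluster} $Y$ is a finite nonempty set of polymers with connected union. Put $\hat Y:=\bigcup_{\gamma\in Y}\hat\gamma$ and $\|Y\|:=\sum_{\gamma\in Y}|\gamma|$. We use the theorem of Koteck\'y and Preiss \cite{KP} in the following form.

\begin{proposition}\label{KP}
There is an absolute constant $\kappa_0$ such that $\sum_{\hat\gamma\ni0}e^{-\kappa_0|\gamma|}\le1$ and the following holds. Let $|w(\gamma)|\le\zeta e^{-\kappa_0|\gamma|}$ with $\zeta\le1$. Then the partition function of each finite set $\mathcal P$ of polymers equals $\exp\sum_{Y\subset\mathcal P}\Phi(Y)$. Here $\Phi(Y)$ is a holomorphic function of the weights of the members of $Y$, which vanishes if one of these weights does, and
\begin{equation}\label{KPeq}
\sum_{Y:\,v\in\hat Y}|\Phi(Y)|\,e^{\|Y\|}\le\zeta,\qquad v\in\Z^2.
\end{equation}
\end{proposition}

Indeed, the criterion of \cite{KP}, applied with the functions $\zeta|\gamma|$ and $2|\gamma|$, bounds by $\zeta$ the sum of $|\Phi(Y)|e^{2\|Y\|}$ over the clusters whose union contains a given site. If $v\in\hat Y$, then this union contains $v+(j,0)$ for some $0\le j<\|Y\|$. Summing over $j$ gives \eqref{KPeq}.

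For translation invariant weights, the {\it pressure of the polymer model} is $p_w:=\sum_{Y:\,0\in\hat Y}\Phi(Y)/|\hat Y|$. Only clusters for which $\hat Y$ meets both $A$ and its complement contribute to $\log\Xi(A)-p_w|A|$. Hence
\begin{equation}\label{vol}
|p_w|\le\zeta,\qquad \big|\log\Xi(A)-p_w|A|\big|\le|\partial A|.
\end{equation}

From now on $\kappa:=\kappa_0+100$. We fix $\eps\le1/10$ as in Lemma~\ref{mass} and write $\zeta:=|z|/\eps$.

Let $U(A):=X\setminus\bigcup_{v\notin A}S_v$. Then $[\omega]\subset A$ means that $\omega\subset U(A)$. If $A$ is full, the open set $U(A)$ has simply connected components. We put $Z_\Lambda(A):=Z(\Lambda\cap U(A))$ and
\begin{equation}\label{theta}
\Theta_\Lambda(\gamma):=\int_{[\xi]=\gamma}\int_{[\omega]\subset\inn\gamma}\chi(\xi\cup\omega)\,\mu(d\omega)\,\mu(d\xi),\qquad w_\Lambda(\gamma):=\frac{\Theta_\Lambda(\gamma)}{Z_\Lambda(\inn\gamma)},
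\end{equation}
where all paths stay in $\Lambda$.

\begin{proposition}\label{rep}
Let $0\le z\le\eps$ and $\beta\in[\frac12,1]$. For every full set $A$,
\begin{equation}\label{cont}
Z_\Lambda(A)=\sum_{\mathcal G\text{ external in }A}\ \prod_{\gamma\in\mathcal G}\Theta_\Lambda(\gamma).
\end{equation}
As a power series in $z$, $\Theta_\Lambda(\gamma)$ is majorized term by term by $m(\gamma)Z_\Lambda(\inn\gamma)$. Consequently $|w_\Lambda(\gamma)|\le\zeta e^{-\kappa|\gamma|}$, and $Z_\Lambda(A)=\Xi(A)$ for the weights $w_\Lambda$.
\end{proposition}

\begin{proof}
The components of the support of a closed path form a compatible family. Fix its external members $\gamma$. The path splits into parts in the disjoint open sets $U(\gamma)$ and $U(\inn\gamma)$, and $\mu$ factorizes accordingly. By Lemma~\ref{fact}, $\chi$ factorizes over the sets $U(\hat\gamma)$. This proves \eqref{cont}. The majorization is Lemma~\ref{dom} with $U=U(\inn\gamma)$, and the bound on $w_\Lambda$ follows from Lemma~\ref{mass}. The last assertion follows by comparing \eqref{ext} with \eqref{cont}, by induction on $|A|$.
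\end{proof}

\section{Construction of the equilibrium state}\label{S4}

We write $\Lambda\to X$ for any sequence of bounded open sets which eventually contain each disc.

\begin{theorem}\label{state}
Let $\chi$ be any statistics and let $0<z\le\eps$.

{\rm(i)} As $\Lambda\to X$, the states $\tau_\Lambda$ converge to a state $\tau$ on $\mathbf A$ which is invariant under translations and rotations. Let $a=(F,\phi)$ be localized in $D$, with $|F|\le1$. If $R$ is large and $\Lambda$ contains the $R$-neighbourhood of $D$, then
$$|\tau_\Lambda(a)-\tau(a)|\le C_\ba\, z\,e^{-R/10}.$$

{\rm(ii)} If $a,a'$ are two such observables, localized in discs at distance $R$, then
$$|\tau(aa')-\tau(a)\tau(a')|\le C_\ba e^{-R/10}.$$

{\rm(iii)} There is a simple point process on $X$ such that $\tau(F,\mathrm{id})=\mathbb EF$ for all $F$.

{\rm(iv)} For all $a_j\in\mathbf A$ and $t_j\in\R$, the numbers $\tau_\Lambda\big(\alpha^\Lambda_{t_1}(a_1)\dotsm\alpha^\Lambda_{t_k}(a_k)\big)$ converge as $\Lambda\to X$. The limit equals $\big(\pi_{t_1}(a_1)\dotsm\pi_{t_k}(a_k)\Omega,\Omega\big)$. Here $\pi_t(a)=U_t\pi(a)U_t^*$, $\pi$ is a $*$-representation of $\mathbf A$, and $U_t$ is a strongly continuous unitary group with $U_t\Omega=\Omega$. The vector $\Omega$ is cyclic for the von Neumann algebra generated by all $\pi_t(a)$, and it defines on this algebra a KMS state at $\beta=1$.
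\end{theorem}

\begin{remark}
Dividing the estimate in (i) by $z$ and letting first $z\to0$ and then $R\to\infty$, we see that $D$ contains a particle with probability $z|D|/2\pi+o(z)$. For $q=1$ and $q=-1$, the process in (iii) is the permanental and the determinantal process of the free gas, respectively. So (iii) gives their anyonic counterparts, and no renormalization is involved.
\end{remark}

\begin{proof}[Proof of Theorem \ref{state}]
We expand $Z^\ba(\Lambda)$ as in Proposition~\ref{rep}, using the components of $[\omega]\cup K$. Let $\mathcal R$ be the family of the one or two external components $\gamma$ for which $\hat\gamma$ contains a box. Each box lies in $\gamma$ or in $\inn\gamma$ for some $\gamma\in\mathcal R$.

For $\gamma\in\mathcal R$, define $\Theta^\ba_\Lambda(\gamma)$ as in \eqref{theta}, using the measure $\mu^\ba$, the condition $[\xi]\cup(K\cap\gamma)=\gamma$, and those factors $F_j$ whose boxes lie in $\hat\gamma$. Such a factor depends only on $\xi$ if its box is in $\gamma$, and only on $\omega$ otherwise. So Lemmas~\ref{dom} and~\ref{mass} show that
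$$w^\ba_\Lambda(\gamma):=\Theta^\ba_\Lambda(\gamma)/Z_\Lambda(\inn\gamma)\quad\text{satisfies}\quad |w^\ba_\Lambda(\gamma)|\le m^\ba(\gamma)\le C_\ba e^{-\kappa|\gamma|}.$$
Put $\mathcal R^+:=\bigcup_{\gamma\in\mathcal R}\gamma^+$. Sum over the other external components and multiply by $\prod_{\gamma\in\mathcal R}Z_\Lambda(\inn\gamma)$. By \eqref{ext}, the result is the partition function of the polymers $\gamma'$ with $\hat\gamma'\cap\mathcal R^+=\varnothing$. Therefore
\begin{equation}\label{green}
\frac{Z^\ba(\Lambda)}{Z(\Lambda)}=\sum_{\mathcal R}\Big(\prod_{\gamma\in\mathcal R}w^\ba_\Lambda(\gamma)\Big)\exp\Big(-\sum_{Y:\,\hat Y\cap\mathcal R^+\ne\varnothing}\Phi_\Lambda(Y)\Big).
\end{equation}
By \eqref{KPeq}, the exponent has modulus at most $5\sum_{\gamma\in\mathcal R}|\gamma|$. Hence, for large $R$, the terms in which some $|\gamma|\ge R/10$ sum to at most $C_\ba\zeta e^{-R/10}$.

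(i) Let there be one disc, and let $\Lambda$ and $\Lambda'$ contain its $R$-neighbourhood. The weights of $\gamma$ do not depend on $\Lambda$ once $U(\hat\gamma)\subset\Lambda$. For $|\gamma|<R/10$ we thus have $w^\ba_\Lambda(\gamma)=w^\ba_{\Lambda'}(\gamma)$. The two exponents differ only through clusters with $\|Y\|\ge R/2$, hence by at most $10\zeta|\gamma|e^{-R/2}$. So \eqref{green} converges at the stated rate, uniformly in the $s_j$. The limit does not depend on the sequence of regions. It is invariant because the path integrals are covariant under translations and rotations.

(ii) Take $k=2$ and $s_1=0$. In the expansions of $\tau_\Lambda(aa')$, $\tau_\Lambda(a)$ and $\tau_\Lambda(a')$, discard the terms in which some $|\gamma|\ge R/10$. The remaining families for $aa'$ are exactly the pairs $\{\gamma,\gamma'\}$ formed from the other two expansions, and their weights multiply. The exponents add up, except for clusters such that $\hat Y$ meets both $\gamma^+$ and $\gamma'^+$. These clusters have $\|Y\|\ge R/2$, and \eqref{KPeq} gives (ii).

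(iii) The estimate in (i) is uniform in $|F|\le1$. So the laws of the configuration in $D$ converge in total variation. The limits are consistent in $D$, and Kolmogorov's theorem applies.

(iv) We may assume that the $a_j$ are elementary and localized in one disc. By H\"older's inequality, $Z^\ba(\Lambda)/Z(\Lambda)$ is holomorphic and bounded by $1$ in the tube $\{\Re s_j>0,\ \sum s_j=1\}$. Its boundary values at $s_j=-i(t_{j+1}-t_j)$, $j<k$, are the correlation functions in (iv). By the proof of (i) and Vitali's theorem, it converges in the open tube. Let
$$a^{(n)}:=\sqrt{n/\pi}\int_\R e^{-nt^2}\alpha^\Lambda_t(a)\,dt.$$
Shift the $j$th contour of integration by $ij/k$. This shows that the correlation functions of $a_1^{(n_1)},\dots,a_k^{(n_k)}$ converge, locally uniformly in the $t_j$.

To remove the smoothing, put $\|y\|_\Lambda:=\tau_\Lambda(y^*y)^{1/2}$. Write $\tau_\Lambda(a^*\alpha_t^\Lambda(a))=\int e^{itr}\sigma_\Lambda(dr)$ with a positive measure $\sigma_\Lambda$. The continuous functions $s\mapsto\int e^{-sr}\sigma_\Lambda(dr)$ are of the form \eqref{green}, so they converge uniformly on $[0,1]$. Their boundedness at $s=1$ and equicontinuity at $s=0$ show that the $\sigma_\Lambda$ are tight. Hence
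$$\|a-a^{(n)}\|^2_\Lambda=\int\big(1-e^{-r^2/4n}\big)^2\sigma_\Lambda(dr)\to0\qquad(n\to\infty),$$
uniformly along the sequence of regions. For each bounded $y$ we also have
$$\|y\,\alpha^\Lambda_t(a^{(n)})\|_\Lambda\le\|y\|_\Lambda\,\|\alpha^\Lambda_{t-i/2}(a^{(n)})\|\le e^{n/4}\|y\|_\Lambda.$$
We can therefore replace $a_k$ by $a_k^{(n_k)}$, then $a_{k-1}$ by $a_{k-1}^{(n_{k-1})}$, and so on, with an arbitrarily small error which is uniform in $\Lambda$ and in the $t_j$. So the correlation functions converge to continuous limits.

These limits define a state on the free product of copies of $\mathbf A$ indexed by $t\in\R$, and this state is invariant under shifts of $t$. Its GNS representation gives $\pi$, $U_t$ and $\Omega$. We have $\|\pi(F,\phi)\|\le\sup|F|$, since this holds in each region. For two words $y,y'$ in the time-evolved observables, $\tau_\Lambda(y\,\alpha^\Lambda_t(y'))$ extends holomorphically to $0<\Im t<1$. The extension is bounded uniformly in $\Lambda$ and equals $\tau_\Lambda(\alpha^\Lambda_t(y')\,y)$ at $t+i$. These properties pass to the limit by the Poisson formula for the strip. They extend to the von Neumann algebra by Kaplansky's density theorem. This is the KMS condition.
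\end{proof}

\section{The equation of state}\label{S5}

\begin{theorem}\label{smooth}
For every statistics, the limits \eqref{pb} exist, and $p$ is infinitely differentiable on $[0,\eps/4]$. There is an absolute constant $C$ such that, on this interval,
\begin{equation}\label{gev}
\Big|p(z)-\sum_{j<n}b_jz^j\Big|\le C^nn!\,|z|^n,\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{remark}
We have $\rho'(0)=b_1=1/2\pi$. So near $0$ the pressure is a smooth function of the density, and the virial series is its Taylor series.
\end{remark}

We now drop the restriction to $\Lambda$ and write $Z(A)$, $\Theta(\gamma)$ and $w(\gamma)$. Let $\beta\in[\frac12,1]$, and let $z$ be complex with $|z|\le\eps$. By \eqref{bose} and Proposition~\ref{rep},
\begin{equation}\label{crude}
|Z(A)|\le e^{\zeta|A|},\qquad|\Theta(\gamma)|\le\zeta e^{-\kappa|\gamma|}e^{\zeta|\inn\gamma|}.
\end{equation}
We say that $z$ is {\it $\ell$-stable} if $Z(\inn\gamma)\ne0$ and $|w(\gamma)|\le\zeta e^{-\kappa_0|\gamma|}$ whenever $d(\gamma)\le\ell$. In this case, let $\Xi_\ell$ and $p_\ell$ be the partition function and the pressure of the polymers with $d(\gamma)\le\ell$. Put $p_0:=0$ and $g_\ell:=p_\ell-p_{\ell-1}$. The function $g_\ell$ is holomorphic in the interior of the $\ell$-stable set, and \eqref{KPeq} gives
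\begin{equation}\label{g}
|g_\ell|\le\zeta e^{-\ell}.
\end{equation}
If $z$ is $\ell$-stable and $d(\gamma)\le\ell+1$, then $Z(\inn\gamma)=\Xi_\ell(\inn\gamma)$. So \eqref{geom} and \eqref{vol} give
\begin{equation}\label{lower}
|Z(\inn\gamma)|\ge\exp\big(\Re p_\ell\,|\inn\gamma|-20|\gamma|\big).
\end{equation}
We call $z$ {\it stable} if it is $\ell$-stable for all $\ell$.

\begin{lemma}\label{taylor}
{\rm(i)} The disc $|z|\le\eps/\ell$ is $\ell$-stable.

{\rm(ii)} Let $g_{\ell,j}$ be the Taylor coefficients of $g_\ell$ at $0$. Then $b_j=\sum_\ell g_{\ell,j}$, and at every $\ell$-stable point
\begin{equation}\label{rem}
\Big|g_\ell(z)-\sum_{j<n}g_{\ell,j}z^j\Big|\le2e^{-\ell}(2\ell\zeta)^n.
\end{equation}
At every stable point, $p=\sum_\ell g_\ell$ and \eqref{gev} holds.

{\rm(iii)} The function $\psi_A(r):=\log\max_{|z|=r}|Z(A)|$ has Lipschitz constant at most $e|A|/\eps$ on $[0,\eps/e]$.
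\end{lemma}

\begin{proof}
(i) Use induction on $d(\gamma)\le\ell$. We have $\zeta|\inn\gamma|\le|\gamma|$ by \eqref{geom}. So \eqref{vol}, \eqref{crude} and \eqref{lower} give $|w(\gamma)|\le\zeta e^{-(\kappa-22)|\gamma|}$.

(ii) Let $A$ be a square of $L\times L$ sites. On the disc $|z|\le\eps/\ell$, the function $L^{-2}\log(\Xi_\ell(A)/\Xi_{\ell-1}(A))$ is bounded by $e^{-\ell}$ and converges to $g_\ell$. Its $j$th coefficient is therefore at most $e^{-\ell}(\ell/\eps)^j$ in modulus, and so is $g_{\ell,j}$. Dominated convergence gives the formula for $b_j$. If $\ell\zeta\le\frac12$, then \eqref{rem} follows by summing the tail of the Taylor series. Otherwise, by \eqref{g}, its left side is at most $e^{-\ell}\sum_{j=0}^{n-1}(\ell\zeta)^j\le2e^{-\ell}(2\ell\zeta)^n$. The last assertion follows from \eqref{vol} and the bound $\sum_\ell\ell^ne^{-\ell}\le C^nn!$.

(iii) The function $\psi_A$ is increasing, and it is convex in $\log r$ by the three circles theorem. Also $0\le\psi_A(r)\le r|A|/\eps$. Hence $r\psi_A'(r)\le\psi_A(er)-\psi_A(r)\le er|A|/\eps$.
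\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Proposition~\ref{rep}, every point of $[0,\eps]$ is stable. In view of Lemma~\ref{taylor}, only smoothness remains to be proved. Let $z\in[0,\eps/4]$, $\delta:=\eps/(10\ell^2)$, $|z'-z|\le\delta$ and $d(\gamma)\le\ell$. Denote $Z(\inn\gamma)$, as a function of the activity, by $f$. Its coefficients are nonnegative, so Lemma~\ref{taylor}(iii) gives $f(z+\delta)\le e^{e/10}f(z)\le\frac32f(z)$. Hence
$$|f(z')|\ge f(z)-\big(f(z+\delta)-f(z)\big)\ge\tfrac12f(z).$$
By the majorization in Proposition~\ref{rep}, we have $|w(\gamma)|\le3(|z'|/\eps)e^{-\kappa|\gamma|}$ at $z'$. So $z'$ is $\ell$-stable. Cauchy's estimate gives $|g^{(n)}_\ell(z)|\le n!\,(10\ell^2/\eps)^ne^{-\ell}$. Thus $p_\ell\to p$ uniformly on $[0,\eps/4]$, together with all derivatives.
\end{proof}

\section{Analyticity and Borel summability}\label{S6}

\subsection{Complex temperature}

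In this section $\chi$ is abelian or rational. For complex parameters Lemma~\ref{dom} is not available. Instead, we describe the effect of a surrounding braid by a family of {\it phases}.

Consider first (E2). The category embeds in its Drinfeld centre, which is unitary and modular \cite{Mug,Gal}. So we may assume that it is modular. Let the {\it charges} $a$ and the {\it phases} $c$ run over the simple objects, with $1$ denoting the unit object. Let $d_a$ be the dimension of $a$, and let $M_{ca}$ be the normalized trace of the double braiding of $c$ with $a$. Then $|M_{ca}|\le1$, the matrix $(M_{ca})$ is invertible, and $a\mapsto d_aM_{ca}$ is a character of the fusion ring \cite[Section~3.1]{BK}. Let $P_a$ be the projection onto the isotypic component of $a$ in $V^{\otimes N}$.

In the case (E1), the charges are the integers $a\ge0$ and the phases are the points $c$ of the unit circle. Here $M_{ca}:=c^a$, and $P_a$ is the indicator of $N=a$.

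In both cases we put $M_c:=\sum_aM_{ca}P_a$ and $\chi_c(b):=\chi(M_cb)$, where $\chi$ stands for the normalized trace. Then $\chi_1=\chi$ and $|\chi_c|\le1$. Each $\chi_c$ is a class function, and it satisfies \eqref{mult} by the character property. Define $Z_c(A)$ and $\Theta_c(\gamma)$ with $\chi_c$ in place of $\chi$. Formula \eqref{cont} holds for them, since its proof used neither positivity nor normalization. In the case (E1), passing to the phase $c$ means replacing $z$ by $cz$.

\begin{lemma}\label{peierls}
Let $\mathcal O$ be a bounded domain which contains $(\frac12,1)$ and whose closure lies in $\{\Re\beta>0\}$. Let $\eps$ be small enough. Then $Z_c(A)$ and $\Theta_c(\gamma)$ extend holomorphically to $|z|\le\eps$, $\beta\in\mathcal O$. They satisfy \eqref{cont}, $|Z_c(A)|\le e^{\zeta|A|}$, and
\begin{equation}\label{P}
|\Theta_c(\gamma)|\le\zeta e^{-\kappa|\gamma|}\prod_h\max_{c'}|Z_{c'}(h^\circ)|.
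\end{equation}
In the case {\rm(E1)}, $\eps$ does not depend on $q$.
\end{lemma}

\begin{proof}
Choose $\beta_0\in(0,\frac12)$ so that the half-plane $\Pi:=\{\Re\beta>\beta_0\}$ contains the closure of $\mathcal O$. By \eqref{bose}, for small $\eps$ we have
\begin{equation}\label{bose2}
\mu\{[\omega]\subset A\}\le e^{z|A|/(e\eps)},\qquad0\le z\le e\eps,\quad\beta\ge\beta_0.
\end{equation}
Let $Z^a(A)$ be the partition function defined with $\chi(P_ab)$, so that $Z_c=\sum_aM_{ca}Z^a$. Each coefficient of $Z^a(A)$ is a nonnegative multiple of the trace of a self-adjoint semigroup. It is therefore holomorphic in $\Pi$ and bounded by its value at $\Re\beta$. This proves the assertions about $Z_c$.

Next we show that, for some constant $\kappa_1$,
\begin{equation}\label{charges}
\prod_h\sum_a|Z^a(h^\circ)|\le e^{\kappa_1|\gamma|}\prod_h\max_c|Z_c(h^\circ)|.
\end{equation}
For (E2) this holds because $(M_{ca})$ is invertible and there are at most $4|\gamma|$ holes. For (E1), Cauchy's estimate bounds each $|Z^a(A)|$, including $Z^0(A)=1$, by $\max_c|Z_c(A)|$. The terms with $a\ge|A|$ sum to at most $1$, by \eqref{bose2} at $z=e\eps$. Since $|A|+1\le e^{|\partial A|}$, we may take $\kappa_1=20$.

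Fix a point in each of the simply connected domains $U(h)$. Given charges $\underline a=(a_h)$ and a closed path $\xi\subset U(\gamma)$, add to $\xi$ a constant strand of charge $a_h$ at each of these points. Let $f(\xi)$ be the normalized trace of $M_c$ times the resulting coloured braid. Then $|f|\le1$. The braid of $\xi\cup\omega$ in \eqref{theta} arises by replacing each constant strand with the part of $\omega$ in $U(h)$. By naturality of the braiding, this part acts only on the multiplicity space of the charge $a_h$. Taking the trace, we get
\begin{equation}\label{cable}
\Theta_c(\gamma)=\sum_{\underline a}I(\underline a)\prod_hZ^{a_h}(h^\circ),\qquad I(\underline a):=\int_{[\xi]=\gamma}f\,d\mu.
\end{equation}
For (E1), this just says that the particles in a hole act on $\xi$ as one point flux.

By inclusion and exclusion,
$$I(\underline a)=\sum_{A\subset\gamma}(-1)^{|\gamma\setminus A|}\int_{\xi\subset U(A)}f\,d\mu.$$
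Fix the number of particles of $\xi$ and the total charge $a$. The coloured braids define a unitary representation, and hence a self-adjoint semigroup as in \eqref{FK}. The corresponding part of the last integral is the trace of this semigroup, multiplied by a power of $z$, by $M_{ca}$ and by a positive number. So the integral is holomorphic in $\beta\in\Pi$. Its modulus is at most its value for $c=1$ at $(|z|,\Re\beta)$, which is at most $e^{|A|}$ by \eqref{bose2}. Thus $|I(\underline a)|\le e^{2|\gamma|}$ on $\Pi$.

On the other hand, let $\kappa'$ be arbitrary. For small $\eps$, Lemma~\ref{mass} gives $|I(\underline a)|\le e^{-\kappa'|\gamma|}$ for $\beta\in[\frac12,1]$. On $\mathcal O$, the harmonic measure of this segment relative to $\Pi$ is at least some $\theta>0$. By the two constants theorem, $|I(\underline a)|\le e^{(2-\theta\kappa')|\gamma|}$ on $\mathcal O$. Since $I(\underline a)$ vanishes at $z=0$, the Schwarz lemma gives a further factor $\zeta$. Choose $\theta\kappa'\ge\kappa+\kappa_1+2$. Then \eqref{charges} and \eqref{cable} imply \eqref{P}. Finally, \eqref{cont} extends by analytic continuation.
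\end{proof}

We now define $\ell$-stability and the truncated pressures $p_{c,\ell}$ for each phase $c$, at given $z$ and $\beta\in\mathcal O$. Lemma~\ref{peierls} implies \eqref{crude}. So \eqref{g}, \eqref{lower} and Lemma~\ref{taylor} hold for every phase, with the new $\eps$. The cluster coefficients are holomorphic in $\beta$. By scaling, they equal $\beta^{-1}$ times their values at $\beta=1$. This is immediate when $\sqrt\beta$ is rational, and so it holds on all of $\mathcal O$.

\begin{lemma}\label{upper}
{\rm(i)} Let $P\in[-2,2]$. Suppose that each phase $c$ is $\ell_c$-stable for some $\ell_c$ with $\Re p_{c,\ell_c}+\zeta e^{-\ell_c}\le P$. Then
\begin{equation}\label{U}
\max_c|Z_c(A)|\le e^{P|A|+2|\partial A|}\qquad\text{for all full }A.
\end{equation}

{\rm(ii)} Suppose that \eqref{U} holds for some real $P$. If a phase $c$ is $\ell$-stable and $P\le\Re p_{c,\ell}+1/(\ell+1)$, then it is $(\ell+1)$-stable.
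\end{lemma}

\begin{proof}
(i) We use induction on $|A|$. Fix $c$, and call $\gamma$ large if $d(\gamma)>\ell_c$. In \eqref{cont}, fix the family $\mathcal L$ of large polymers and sum over the others. This gives
$$Z_c(A)=\sum_{\mathcal L}\Xi_{c,\ell_c}(E)\prod_{\gamma\in\mathcal L}\Theta_c(\gamma),\qquad E:=A\setminus\bigcup_{\gamma\in\mathcal L}(\hat\gamma)^+.$$
With sums taken over $\mathcal L$, we have
$$|\partial E|\le|\partial A|+20\sum|\gamma|,\qquad 0\le|A|-|E|-\sum|\inn\gamma|\le5\sum|\gamma|.$$
Consider the auxiliary model with weights $\tilde w(\gamma):=\zeta e^{-\kappa_0|\gamma|}$ on large polymers and $0$ on the others. By \eqref{KPeq}, its pressure satisfies $0\le\tilde p\le\zeta e^{-\ell_c}$. Hence $\Re p_{c,\ell_c}\le P-\tilde p$. By \eqref{vol}, \eqref{P} and the induction hypothesis,
\begin{align*}
|Z_c(A)|&\le e^{|\partial A|}\sum_{\mathcal L}e^{(P-\tilde p)|E|}\prod_{\gamma\in\mathcal L}\zeta e^{-(\kappa-60)|\gamma|}e^{P|\inn\gamma|}\\
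&\le e^{|\partial A|+(P-\tilde p)|A|}\sum_{\mathcal L}\prod_{\gamma\in\mathcal L}\zeta e^{-(\kappa-75)|\gamma|}e^{\tilde p|\inn\gamma|}.
\end{align*}
Now $e^{\tilde p|\inn\gamma|}\le e^{20|\gamma|}\,\tilde\Xi(\inn\gamma)$ and $\kappa-95\ge\kappa_0$. By \eqref{ext}, the last sum is at most $\tilde\Xi(A)\le e^{\tilde p|A|+|\partial A|}$.

(ii) Let $d(\gamma)=\ell+1$. Then \eqref{geom}, \eqref{lower}, \eqref{P} and \eqref{U} give $|w_c(\gamma)|\le\zeta e^{-(\kappa-61)|\gamma|}$.
\end{proof}

\subsection{Rational statistics}

\begin{theorem}\label{borel}
Let $\chi$ be a rational statistics. There are $\delta,r,C>0$ such that $p$ extends holomorphically to the sector $\{0<|z|<r,\ |\arg z|<\pi/2+\delta\}$ and satisfies \eqref{gev} there. The series $\mathcal B(u)=\sum_nb_nu^n/n!$ converges near $0$ and continues analytically along $[0,\infty)$ with at most exponential growth. For all small $z>0$,
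$$p(z)=\frac1z\int_0^\infty e^{-u/z}\mathcal B(u)\,du.$$
\end{theorem}

\begin{proof}
By Watson's theorem (see \cite{Sok}), holomorphy and the bounds \eqref{gev} in a sector of opening greater than $\pi$ imply the assertions about $\mathcal B$. So we only have to prove the first assertion.

Let $\eta_c$ be the value of $\chi_c$ on the braid with one strand. It is the normalized trace of the double braiding of $c$ with $V$, which is unitary. If $\eta_c=1$, this double braiding is the identity. Then so is the double braiding with $V^{\otimes N}$, and $\chi_c=\chi$. If $\eta_c\ne1$, then $\Re\eta_c<1$. As there are finitely many phases, there is $\delta\in(0,\pi/4)$ such that
\begin{equation}\label{gap}
\Re\big(e^{i\theta}(1-\eta_c)\big)\ge\delta\qquad\text{if }\eta_c\ne1\text{ and }|\theta|\le2\delta.
\end{equation}
Apply Lemma~\ref{peierls} to $\mathcal O:=\{\frac14<|\beta|<2,\ |\arg\beta|<\pi/2-\delta\}$, and let
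$$\mathcal D:=\{(z,\beta)\mid\beta\in\mathcal O,\ 0<|z|<r,\ |\arg z-\arg\beta|<2\delta\}.$$
We claim that, for small $r$, the phase $1$ is stable on $\mathcal D$.

Put $\ell_*:=\lfloor1/\zeta\rfloor$. All phases are $\ell_*$-stable by Lemma~\ref{taylor}(i). The first cluster coefficient of the phase $c$ is $\eta_c/2\pi\beta$. So, if $c$ is $\ell$-stable and $\ell\ge\ell_*$, then \eqref{rem} with $n=2$ gives
\begin{equation}\label{first}
p_{c,\ell}=\frac{\eta_cz}{2\pi\beta}+O\big(\zeta^2+\zeta\ell e^{-\ell}\big)=\frac{\eta_cz}{2\pi\beta}+O(\zeta^2),
\end{equation}
uniformly in $\ell$ and $\beta$. Suppose that the phase $1$ is $\ell$-stable, where $\ell\ge\ell_*$, and let $P:=\Re p_{1,\ell}+\zeta e^{-\ell}$. Choose $\ell_c:=\ell$ if $\eta_c=1$, and $\ell_c:=\ell_*$ otherwise. By \eqref{gap} and \eqref{first}, the hypothesis of Lemma~\ref{upper}(i) holds once $r$ is small, independently of $\ell$. By Lemma~\ref{upper}(ii), the phase $1$ is $(\ell+1)$-stable. This proves the claim.

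Hence $p(z,\beta):=\lim_\ell p_{1,\ell}$ is holomorphic on the connected set $\mathcal D$. By Lemma~\ref{taylor}(ii), it satisfies \eqref{gev} uniformly on $\mathcal D$, with the coefficients $b_j/\beta$. For $z\in(0,r)$ and $\beta\in(\frac12,1)$, scaling gives $\beta p(z,\beta)=p(z)$, first for rational $\sqrt\beta$ and then by continuity. So $\partial_\beta(\beta p(z,\beta))$ vanishes on $\mathcal D$. The sections of $\mathcal D$ at fixed $z$ are connected. Therefore $\beta p(z,\beta)$ is a function of $z$ alone. It is defined on the projection of $\mathcal D$, which is the required sector.
\end{proof}

\subsection{Abelian statistics}

If $q$ is not a root of unity, there are phases arbitrarily close to $1$, and \eqref{gap} is not available. We then have to keep the density exactly real.

\begin{theorem}\label{anal}
There is an absolute constant $z_0>0$ such that, for every abelian statistics, $p$ is real analytic on $(0,z_0)$.
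\end{theorem}

\begin{proof}
Apply Lemma~\ref{peierls} to the open disc $\mathcal O$ with diameter $(\frac12,1)$. All constants below are absolute. Let $\rho_0>0$ be small and let $\ell_0:=\lceil\rho_0^{-1/4}\rceil$. The symbol $o(1)$ refers to $\rho_0\to0$. For $j\ge\ell_0$ we construct holomorphic functions $z_j(\beta)$ on $\mathcal O$, real for real $\beta$, such that:
\begin{itemize}
\item[(a)] the disc $D_j:=\{|z-z_j|<j^{-2}\}$ is $j$-stable;
\item[(b)] $z_jp_j'(z_j)=\rho_0$;
\item[(c)] $z_{\ell_0}=2\pi\beta\rho_0(1+o(1))$, and $|z_j-z_{j-1}|\le e^{-j/2}$ for $j>\ell_0$.
\end{itemize}

By Lemma~\ref{taylor} and \eqref{g}, we have $|p_{\ell_0}''|\le C$ and $p_{\ell_0}'=1/2\pi\beta+o(1)$ on the disc $|z|\le\eps/(2\ell_0)$. By Rouch\'e's theorem, (b) has a unique solution $z_{\ell_0}$ in $|z|<10\rho_0$, and this zero is simple. It satisfies (a) and (c) and is holomorphic in $\beta$. For real $\beta$, time reversal shows that $Z(A)$ and $\Theta(\gamma)$ have real coefficients. So $z_{\ell_0}$ is real by uniqueness.

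Suppose that $z_j$ has been constructed for $\ell_0\le j\le\ell$. Let $D_j'$ be the disc of radius $j^{-2}-j^{-3}$ around $z_j$. By (c), $D_{j+1}\subset D'_j$ for $j<\ell$. Also $|z_\ell-z_j|\le2e^{-j/2}$ and $z_\ell=2\pi\beta\rho_0(1+o(1))$. Cauchy's estimate gives $|g_j^{(n)}|\le n!\,j^{3n}e^{-j}$ on $D'_j$. Consequently,
\begin{gather}
|p_j''|\le C\quad\text{and}\quad p_j'=1/2\pi\beta+o(1)\quad\text{on }D_j',\label{der}\\
|p_j(z_\ell)-p_\ell(z_\ell)|+|p'_j(z_\ell)-p'_\ell(z_\ell)|\le Ce^{-j/2}\,\mathbf 1_{j<\ell}.\label{close}
\end{gather}

We first show that $z_\ell$ dominates all other phases. Let $|z|=|z_\ell|$. Let $j\in[\ell_0,\ell]$ be the largest index with $|z-z_\ell|\le j^{-2}/2$. It exists because $|z_\ell|=o(\ell_0^{-2})$. The segment from $z_\ell$ to $z$ lies in $D_j'$. By (b),
$$\Re\big(p'_\ell(z_\ell)(z-z_\ell)\big)=\rho_0\,\Re\Big(\frac z{z_\ell}-1\Big)=-\frac{\rho_0}{2|z_\ell|^2}\,|z-z_\ell|^2,$$
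and $\rho_0/|z_\ell|^2\to\infty$ as $\rho_0\to0$. So Taylor's formula, \eqref{der} and \eqref{close} give
$$\Re p_j(z)\le\Re p_\ell(z_\ell)-|z-z_\ell|^2+Ce^{-j/2}\,\mathbf 1_{j<\ell}.$$
If $j<\ell$, then $|z-z_\ell|^2>(j+1)^{-4}/4\ge(C+1)e^{-j/2}$. Thus in both cases
$$\Re p_j(z)+e^{-j}\le P:=\Re p_\ell(z_\ell)+e^{-\ell}.$$
By Lemma~\ref{upper}(i), the bound \eqref{U} holds at $z_\ell$.

Now let $z\in D'_\ell$. By Lemma~\ref{taylor}(iii), the bound \eqref{U} holds at $z$ with $P+C\ell^{-2}$ in place of $P$. By \eqref{der}, this number is at most $\Re p_\ell(z)+1/(\ell+1)$. So $D_\ell'$ is $(\ell+1)$-stable by Lemma~\ref{upper}(ii).

Consider the circle $|z-z_\ell|=e^{-(\ell+1)/2}$. On it, \eqref{der} gives $|zp_\ell'(z)-\rho_0|\ge C^{-1}e^{-\ell/2}$, whereas $|zg'_{\ell+1}(z)|\le C\ell^2e^{-\ell}$. By Rouch\'e's theorem, $zp'_{\ell+1}(z)-\rho_0$ has exactly one zero $z_{\ell+1}$ inside this circle. As before, it is holomorphic in $\beta$ and real for real $\beta$. Since $D_{\ell+1}\subset D'_\ell$, the induction is complete.

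By (c), $z_\infty:=\lim_jz_j$ is holomorphic on $\mathcal O$. For real $\beta$ it is positive and of order $\rho_0$. Let $\beta\in(\frac12,1)$ with $\sqrt\beta$ rational. By scaling and the proof of Theorem~\ref{smooth}, $p_j'\to p'/\beta$ uniformly on $[0,\eps/4]$. So (b) gives
$$\rho\big(z_\infty(\beta)\big)=\beta\rho_0.$$
By continuity, this holds for all $\beta\in(\frac12,1)$. The derivative bounds in the proof of Theorem~\ref{smooth} show that $\rho'>0$ on an interval around $0$ which does not depend on $q$. Thus the inverse function of $\rho$ equals $x\mapsto z_\infty(x/\rho_0)$ on $(\rho_0/2,\rho_0)$, and it is analytic there. As $\rho_0$ is an arbitrary small number, $\rho$ is analytic on some interval $(0,z_0)$. So is $p$, since $p'(z)=\rho(z)/z$.
\end{proof}

\end{document}
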